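\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textsc{Strange non-chaotic attractors in the Arnold circle map with cosine forcing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strange non-chaotic attractors (SNA) in nonlinear quasiperiodically forced circle maps have so far been obtained for strongly hyperbolic fibre maps or for forcing functions of extreme shape. We give a criterion which needs neither. It consists of two finite-time conditions and applies to every irrational frequency.

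As a consequence, the Arnold circle map with plain cosine forcing has SNA. For every nonlinearity in the invertible range and every non-zero amplitude, they occur on a set of twist parameters of positive measure as soon as the irrational frequency is small. For almost every frequency, and for every algebraic irrational one, the measure of this set tends to one as the amplitude grows. For Diophantine frequencies the dynamics are minimal.
\end{abstract}

\section{Introduction}

Herman \cite{H} and Grebogi, Ott, Pelikan and Yorke \cite{GOPY} discovered that a quasiperiodically forced (qpf) system can have a non-continuous invariant graph with negative Lyapunov exponent, now called a strange non-chaotic attractor (SNA). The standard nonlinear model is the qpf Arnold circle map
\begin{equation}\label{arnold}
(\theta,x)\ \mapsto\ \big(\theta+\omega,\ x+\tau+a\sin(2\pi x)+b\,g(\theta)\big),\qquad 0<a<1/2\pi,
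\end{equation}
with $g(\theta)=\cos(2\pi\theta)$. SNA were observed numerically in it by Ding, Grebogi and Ott \cite{DGO}. To our knowledge their existence has not been proved for any choice of the parameters; the recent paper \cite{DO} speaks of a `possible SNA'.

The closest rigorous results are due to J\"ager, who built on work of Young \cite{Y} and Bjerkl\"ov \cite{B}. In \cite{J1} he proves the existence of SNA, together with minimality, for a large set of frequencies. The fibre maps have to be strongly hyperbolic, and a transversality condition has to hold on a small critical region. A refinement covers (\ref{arnold}) with $g(\theta)=\cos(2\pi\theta)^d$, for large $d$ and $b$ close to $1$. In \cite{J2} he treats fixed Diophantine frequencies, under further transversality conditions, by excluding values of $\tau$. There the Arnold map is forced by $\arctan(b\sin(2\pi\theta))/\pi$ with large $b$. Rajasekar \cite{R} allows two attracting and two repelling fixed points, for a sharply localised forcing and a set of frequencies of positive measure. All these proofs need a small critical region, which the cosine does not provide.

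We prove a criterion that does not involve a critical region (Theorem~\ref{main}). For strongly hyperbolic fibre maps it removes the transversality and arithmetic conditions (Theorem~\ref{strong}). For the Arnold map it gives the following (Theorems~\ref{slow} and~\ref{large}).
\begin{quote}\em
Let $g(\theta)=\cos(2\pi\theta)$ and $0<a<1/2\pi$. For every $b\neq0$ and every sufficiently small irrational $\omega$, the map (\ref{arnold}) has a SNA for a set of $\tau$ of positive measure. If $\omega$ is an algebraic irrational, such as the golden mean, or belongs to a certain set of full measure, then the measure of the set of $\tau\in\T$ for which (\ref{arnold}) is minimal and has a SNA tends to $1$ as $b\to\infty$.
\end{quote}

The proof separates two questions that were previously treated together. First, monotonicity in $\tau$ shows that finite-time hyperbolicity persists for most $\tau$. This is a nonlinear counterpart of the averaging formula of Herman and Avila--Bochi \cite{H,AB}, and of the use of Wegner-type bounds in \cite{K,SS}. Lemma~\ref{chain} plays the role of the avalanche principle of \cite{GS}. Secondly, we bound the measure of the mode-locked parameters by counting plateaus at each scale. Comparing the number of gaps with the quality of an approximation is familiar from spectral theory, see for example \cite{JK}. Minimality is obtained, as in \cite{B,J1}, from a piece of the attractor that sweeps through a fibre.

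\subsection{Notation}

Let $\T=\R/\Z$ and let $\omega$ be irrational. Let $F:\T\times\R\to\R$ be continuous, and suppose each $F_\theta=F(\theta,\cdot)$ lifts an orientation-preserving circle diffeomorphism. We study the family
\[
f_\tau(\theta,x)=(\theta+\omega,F_\theta(x)+\tau).
\]
For $p=(\theta,\tau)$ and integers $k\le l$, let $F_p^{k,l}$ be the composition of the maps $F_{\theta+i\omega}+\tau$ for $i=k,\dots,l-1$. We call it the \emph{segment} $[k,l]$ at $p$, and put $F_p^n=F_p^{0,n}$. Circle maps and arcs are denoted by the same letters as their lifts.

A \emph{denominator} is the denominator of a continued fraction convergent of $\omega$. If $q<q'$ are consecutive denominators, then $\|q\omega\|<1/q'$, and any $q$ consecutive points of a rotation orbit meet every interval of length $2/q$. The reciprocals of the denominators $\ge q$ sum to at most $4/q$. We call $\omega$ \emph{Diophantine} if $\|n\omega\|\ge cn^{-\nu}$ for some $c,\nu>0$ and all $n\geq1$.

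\subsection{Some preliminaries}

An \emph{invariant graph} is a measurable $\varphi:\T\to\T$ with $F_\theta(\varphi(\theta))+\tau=\varphi(\theta+\omega)$ almost everywhere. Its Lyapunov exponent is $\int\log F_\theta'(\varphi(\theta))\,d\theta$. Suppose $\varphi$ does not agree almost everywhere with a continuous function. Then it is a SNA if the exponent is negative, and a strange non-chaotic repeller (SNR) if it is positive.

The rotation number $\rho(\tau)=\lim(F^n_{\theta,\tau}(x)-x)/n$ exists and does not depend on $(\theta,x)$ \cite{H}. It is continuous and non-decreasing in $\tau$. Let $\Sigma$ be the closed set of $\tau$ at which $\rho$ is not locally constant, and let $\Delta(\tau)=\mathrm{dist}(\tau,\Sigma)$. The components of the complement of $\Sigma$ are the mode-locking plateaus. We use one part of the classification of J\"ager and Stark.

\begin{prop}[\cite{JS}]\label{JS}
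Let $\rho(\tau)\notin\Q+\Q\omega$. Then either $f_\tau$ is fibrewise semi-conjugate to an irrational torus translation, or it is topologically transitive and the deviations $F^n_{\theta,\tau}(x)-x-n\rho(\tau)$ are unbounded.
\end{prop}

\section{Main results}

\subsection{A criterion for SNA and a first application}

\emph{I. Bounds on the derivatives.} We fix an integer $\Lambda\ge100$ and $S\ge1$ such that
\begin{equation}\label{A1}\tag{$\mathcal A1$}
\begin{array}{l}
\Lambda^{-1}\le\partial_xF\le\Lambda,\quad \log\partial_xF\text{ is $\Lambda$-Lipschitz in }x,\\
F\text{ and }\log\partial_xF\text{ are $S$-Lipschitz in }\theta.
\end{array}
\end{equation}
Distances between parameters are measured by $|p-p'|=S\,d(\theta,\theta')+|\tau-\tau'|$. Thus
\begin{equation}\label{sandwich}
|p'-p|\le\delta\quad\Longrightarrow\quad F^{k,l}_{\theta,\tau-\delta}\le F^{k,l}_{p'}\le F^{k,l}_{\theta,\tau+\delta}.
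\end{equation}

\noindent\emph{II. Finite-time hyperbolicity.}
\begin{definition}
Let $r>0$. A circle diffeomorphism $H$ is \emph{$(\eta,r)$-hyperbolic} if there are closed arcs $P,Q$ of length at most $\eta$ such that $H'\le e^{-r}$ outside $P$ and $(H^{-1})'\le e^{-r}$ outside $Q$.
\end{definition}
Fix $1\le m\le\Lambda$. Let $r(p)$ be the largest $r$ such that $F^m_{p'}$ is $(\Lambda^{-80},r)$-hyperbolic whenever $|p'-p|\le\Lambda^{-160}$, and let $r(p)=0$ if there is none. We require
\begin{equation}\label{A2}\tag{$\mathcal A2$}
E(\tau):=\int_\T r(\theta,\tau)\,d\theta\ \ge\ 10^6\log\Lambda .
\end{equation}

\noindent\emph{III. Distance from the unlocked parameters.} For one denominator $q\ge(S\Lambda)^{400}$ we require
\begin{equation}\label{A3}\tag{$\mathcal A3$}
\Delta(\tau)\le q^{-4}.
\end{equation}
This can be verified from a single finite orbit, see Lemma~\ref{slip}.

\medskip
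All our results have the same conclusion:
\begin{quote}
$(*)$ \em The map $f_\tau$ has exactly two ergodic invariant measures, one carried by a SNA and one by a SNR. It is topologically transitive, has unbounded deviations, and $\rho(\tau)\notin\Q+\Q\omega$. If $\omega$ is Diophantine, then $f_\tau$ is minimal.
\end{quote}

\begin{thm}\label{main}
Assume (\ref{A1}), let $\omega$ be any irrational number, and fix $m$ and $q$ as above. Outside a subset of $\T$ of measure at most $1/\Lambda$, every $\tau$ satisfying (\ref{A2}) and (\ref{A3}) has property $(*)$. The two Lyapunov exponents have modulus at least $E(\tau)/2m$.
\end{thm}

The proof is given in Section~\ref{mechanism}. It also yields the following statement in the strongly hyperbolic regime.

\begin{thm}\label{strong}
Let $A\geq1$ be an integer. For large $\alpha$, let $h_\alpha$ be a circle diffeomorphism with $\alpha^{-A}\le h_\alpha'\le\alpha^A$ and with $\log h_\alpha'$ $\alpha^A$-Lipschitz. Suppose $h_\alpha$ is $(\alpha^{-1/A},A^{-1}\log\alpha)$-hyperbolic, with $P$ centred at $0$ and $Q$ at $1/2$. Let $g:\T\to\R$ be Lipschitz and $F_\theta=h_\alpha+g(\theta)$. Then for every irrational $\omega$, the measure of the set of $\tau\in\frac12-g(\T)$ for which $(*)$ fails tends to $0$ as $\alpha\to\infty$.
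\end{thm}

This applies to the maps $h_\alpha$ of \cite[Corollary 2.3]{J1} and to the projective example of \cite{J2}. In contrast to those results, there is no condition on the derivative of $g$ and none on $\omega$.

\subsection{The quasiperiodically forced Arnold circle map}

Now let $f_\tau$ be the map (\ref{arnold}), with any $a\in(0,1/2\pi)$.

\begin{thm}\label{slow}
Let $g$ be real-analytic and non-constant, and let $b\ne0$. There are $\omega_0,c>0$ such that for every irrational $\omega$ with $\|\omega\|<\omega_0$, property $(*)$ holds for a set of $\tau\in\T$ of measure at least $c$.
\end{thm}

For a fixed frequency we need an arithmetic condition. Write $\zeta=e^{2\pi i\omega}$, and let $\mathrm{ht}(P)$ be the largest modulus of a coefficient of a polynomial $P$. We assume that $\omega$ is Diophantine and that, for some $\nu$,
\begin{equation}\label{T}\tag{$\mathcal T$}
|P(\zeta)|\ge\exp\big(-(2+\deg P+\log\mathrm{ht}(P))^\nu\big)\qquad\forall P\in\Z[X]\setminus\{0\}.
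\end{equation}
Almost every $\omega$ qualifies, by the Borel--Cantelli lemma: if $|P(\zeta)|<\eps$, then $\zeta$ is within $\eps^{1/\deg P}$ of a root of $P$. Every real algebraic irrational qualifies as well. It is Diophantine by Liouville's inequality. Moreover, (\ref{T}) holds for $\alpha^\beta$ whenever $\alpha,\beta$ are algebraic, $\log\alpha\ne0$ and $\beta\notin\Q$ (Gelfond's transcendence measure, see \cite{W}), and $\zeta=(-1)^{2\omega}$.

\begin{thm}\label{large}
Let $g$ be a non-constant real trigonometric polynomial, and let $\omega$ be Diophantine and satisfy (\ref{T}). Then
\[
\lim_{b\to\infty}\Leb\{\tau\in\T\mid f_\tau\text{ has property }(*)\}=1 .
\]
\end{thm}

Both theorems include $g(\theta)=\cos(2\pi\theta)^d$ for every $d\geq1$. They are proved in Section~\ref{Arnold}.

\begin{rem}
(a) We exclude values of $\tau$ and need Lipschitz derivatives. The main theorem of \cite{J1} fixes the fibre maps, excludes values of $\omega$ and uses only $\mathcal C^1$-estimates. It is therefore not formally a special case of ours.

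(b) One would like Theorem~\ref{large} for every irrational $\omega$, and minimality for Liouville $\omega$ as well. We prove neither.
\end{rem}

\section{The mechanism: funnels, gates and plateaus}\label{mechanism}

After two preparatory subsections, we show in Section~\ref{persist} that (\ref{A2}) propagates to all time scales. Section~\ref{plateaus} shows that short plateaus have small total length. Theorem~\ref{main} is deduced in Sections~\ref{partA} and~\ref{partB}. The numerical exponents are not optimised.

\subsection{Funnels and level curves}

A circle homeomorphism $H$ is a \emph{$\delta$-funnel} if $H(\T\setminus P)\subseteq Q$ for closed arcs $P,Q$ of length at most $\delta<1/4$. We call $P$ the \emph{entrance arc} and $Q$ the \emph{exit arc}. An $(\eta,r)$-hyperbolic map with $\eta<1/4$ is an $\eta$-funnel with the same arcs. If a lift of $Q$ lies in $(z,z+1)$, then
\begin{equation}\label{funnel}
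H(y)<z+1\ \Rightarrow\ H(y-\delta)\le\max Q,\qquad H(y)>z\ \Rightarrow\ H(y+\delta)\ge\min Q .
\end{equation}
Let $H_1,H_2$ be hyperbolic with arcs $P_i,Q_i$, and let $K\geq1$. A diffeomorphism $G$ is a \emph{$K$-link} between them if $G(Q_1)\cap P_2=\emptyset$, $G'\le K$ on $Q_1$ and $(G^{-1})'\le K$ on $P_2$.

\begin{lem}\label{chain}
Let $H_1,\dots,H_n$ be hyperbolic with rates $r_i$, joined by $K$-links $G_1,\dots,G_{n-1}$. Put $\lambda_i=Ke^{-r_i}$ and $H=H_nG_{n-1}\cdots G_1H_1$, and let $1\le s<n$.

(a) $H$ is a $\delta$-funnel with $\delta=\max\{\lambda_1\cdots\lambda_s,\ \lambda_{s+1}\cdots\lambda_n\}$, provided $\delta<1/4$.

(b) Let $L$ bound the derivatives of $G_sH_s\cdots G_1H_1$ and of $(H_nG_{n-1}\cdots H_{n-s+1}G_{n-s})^{-1}$. Put
\[
\eta=\max\{\lambda_1\cdots\lambda_s,\ \lambda_{n-s+1}\cdots\lambda_n\},\qquad e^{-r}=L\max\{\lambda_{s+1}\cdots\lambda_n,\ \lambda_1\cdots\lambda_{n-s}\}.
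\]
If $r>0$, then $H$ is $(\eta,r)$-hyperbolic.

In both cases the arcs of $H$ lie in $P_1$ and $Q_n$.
\end{lem}
\begin{proof}
Let $P$ be the preimage of $P_{s+1}$ under $G_sH_s\cdots G_1H_1$. Going backwards, $P_{s+1}$ avoids $Q_s,\dots,Q_1$ in turn. Hence $P\subseteq P_1$ and $|P|\le\lambda_1\cdots\lambda_s$. Points outside $P$ avoid $P_{s+1},\dots,P_n$ and end in $Q_n$. Along their orbits, the part of $H$ from $H_{s+1}$ onwards has derivative at most $\lambda_{s+1}\cdots\lambda_n$. This gives (a) and the bound on $H'$ in (b). The bound on $(H^{-1})'$ is symmetric.
\end{proof}

\begin{lem}\label{slip}
Let $k_1<l_1\le k_2<l_2$. Suppose that the segments $[k_i,l_i]$ are $\delta$-funnels at $p$, and that $F_p^{l_1,k_2}(Q_1)$ meets $P_2$. Then
\begin{equation}\label{slipineq}
F^{k_1-1,l_2}_{\theta,\tau+2\delta}(x)>F^{k_1-1,l_2}_{\theta,\tau-2\delta}(x)+1\qquad\forall x\in\R,
\end{equation}
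and $\Delta(\tau)\le2\delta$. The hypothesis on $Q_1$ and $P_2$ holds if some orbit is outside $P_1$ at time $k_1$ and outside $Q_2$ at time $l_2$.
\end{lem}
\begin{proof}
Write $H_1,G,H_2$ for the three segments. Enlarge the arcs and lift them to $P_i=[u_i,u_i+\delta]$ and $Q_i=[v_i,v_i+\delta]$, so that $H_i[u_i+\delta,u_i+1]\subseteq Q_i$ and $G(Q_1)$ meets $P_2$. Put
\[
\Psi^\pm(x)=H_2\big(G(H_1(x\pm\delta)\pm\delta)\pm\delta\big)\pm\delta .
\]
For $x\in[u_1,u_1+1]$, monotonicity gives $\Psi^+(x)\ge v_2+\delta$ and $\Psi^-(x)\le v_2-1$. Hence $\Psi^+>\Psi^-+1$ on $\R$. Replacing $\tau$ by $\tau\pm2\delta$ produces at least these four shifts, which proves (\ref{slipineq}).

This inequality persists on an open interval of $\theta$, which is visited with positive frequency. Compare two orbits with the same initial point, for $\tau+2\delta$ and $\tau-2\delta$. The integer part of their distance never decreases, and it increases over every segment on which (\ref{slipineq}) holds. So $\rho(\tau+2\delta)>\rho(\tau-2\delta)$. The last statement is clear.
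\end{proof}

Fix a segment $[k,l]$ and points $x_*,z_*$. For $j\in\Z$, the equation $F^{k,l}_{\theta,\tau}(x_*)=z_*+j$ defines a function $\tau=\tau_j(\theta)$, which we call a \emph{level curve}. It is $S$-Lipschitz by (\ref{sandwich}), and $\tau_j<\tau_{j+1}$ and $\tau_{j+l-k}=\tau_j+1$. For an interval $I$, we call the interval $\tau_j(I)$ a \emph{range}. If $S|I|\le1/4$, then a given interval of length at most $1/2$ meets at most $l-k+1$ ranges.

\subsection{Regular parameters}

Let $M\ge\Lambda$ and $N\le M^2$. For fixed $\theta$ and $0\le k\le N$, define two reference orbits
\[
x_k(\tau)=F^{0,k}_{\theta,\tau}(\tau),\qquad z_k(\tau)=(F^{k,N}_{\theta,\tau})^{-1}(-\tau).
\]
For $\delta>0$ we have $x_k(\tau+\delta)\ge x_k(\tau)+\delta$ and $z_k(\tau-\delta)\ge z_k(\tau)+\delta/\Lambda$. We call $(\theta,\tau)$ \emph{$(N,M)$-regular} if for all $k$ and all $\delta>0$
\[
x_k(\tau+\delta)-x_k(\tau-\delta)\le M^8\delta\quad\text{and}\quad z_k(\tau-\delta)-z_k(\tau+\delta)\le M^8\delta .
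\]
Each of these $2(N+1)$ monotone functions varies by at most $N+1$ over a period. The Hardy--Littlewood maximal inequality therefore gives, for every $\theta$,
\begin{equation}\label{wegner}
\Leb\{\tau\in\T\mid(\theta,\tau)\text{ is not $(N,M)$-regular}\}\le 12(N+1)^2M^{-8}\le13M^{-4}.
\end{equation}

\begin{lem}\label{link}
Let $p$ be $(N,M)$-regular and $0\le k\le l\le N$.

(a) Let $|p'-p|\le\delta\le M^{-13}$. If $|y-x_k|\le\delta$, then $|F^{k,l}_{p'}(y)-x_l|\le M^9\delta$ and $(F^{k,l}_{p'})'(y)\le M^{10}$. The same holds for the inverse map at points within $\delta$ of $z_l$.

(b) Let $|p'-p|\le M^{-40}$, and let $[k,l]$ be $(M^{-40},r)$-hyperbolic at $p'$. Then $d(x_k,P)$ and $d(z_l,Q)$ exceed $M^{-14}$. Moreover, $Q$ lies within $M^{-30}$ of $x_l$, and $P$ lies within $M^{-30}$ of $z_k$.

(c) The segment between two successive segments as in (b) is an $M^{10}$-link.
\end{lem}
\begin{proof}
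(a) The point $y$ lies between $x_k(\tau-\delta)$ and $x_k(\tau+\delta)$. By (\ref{sandwich}), its image lies between $x_l(\tau-\delta)$ and $x_l(\tau+\delta)$, which gives the first bound. Letting $\delta\to0$ shows $(F_p^{k,l})'(x_k)\le M^9$. By (\ref{A1}), the logarithms of the two derivatives differ by at most $N(\Lambda M^9\delta+\delta)\le1$. For the inverse, use $z_l(\tau\pm\Lambda\delta)$.

(b) Suppose $d(x_k,P)\le M^{-14}$. Then the $2M^{-14}$-neighbourhood of $x_k$ contains $P$, so its image contains $\T\setminus Q$. This contradicts (a). Hence $F^{k,l}_{p'}(x_k)\in Q$, and by (a) this point is within $M^{-31}$ of $x_l$. The other two claims are symmetric.

(c) By (a) and (b), the images of the first exit arc stay within $M^{-21}$ of the points $x_k$, with derivative at most $M^{10}$. So they miss the second entrance arc. The bound for the inverse is symmetric.
\end{proof}

\subsection{Persistence of hyperbolicity}\label{persist}

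Put $B=10^5$ and
\[
M_j=\Lambda^{2^{j+1}},\quad N_j=mM_j/\Lambda^2,\quad B_j=B\sqrt{M_j}/\Lambda,\quad \eta_0=M_0^{-40},\quad\eta_{j+1}=M_j^{-B_j}.
\]
Then $N_{j+1}=N_jM_j\le M_j^2$ and $\eta_j\le M_j^{-40}$. Let $R_j(p)$ be the largest $r$ for which some segment $[k,l]\subseteq[0,N_j]$ is $(\eta_j,r)$-hyperbolic at all $p'$ with $|p'-p|\le M_j^{-80}$, and let $R_j(p)=0$ if there is none. The function $R_j$ is upper semi-continuous, $R_j\le N_j\log\Lambda$, and $R_0(p)\ge r(p)$. We say \emph{$j$-regular} for $(N_{j+1},M_j)$-regular.

\begin{lem}\label{step}
If $p$ is $j$-regular, then with $M=M_j$ and $N=N_j$,
\[
R_{j+1}(p)\ge\sum_{i=0}^{M-1}R_j(\theta+iN\omega,\tau)-(B_j+20)M\log M-4\sqrt M\,N\log\Lambda .
\]
\end{lem}
\begin{proof}
Call the $i$-th block of length $N$ active if its term in the sum is at least $(B_j+10)\log M$. Ignoring the other blocks costs at most $(B_j+10)M\log M$. Call two successive active blocks close if their indices differ by at most $\sqrt M$. If no pair is close, there are at most $\sqrt M$ active blocks and there is nothing to prove. Otherwise, discard the active blocks before the first close pair and after the last one. There are at most $2\sqrt M$ of these.

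Let $|p'-p|\le M_{j+1}^{-80}$. By Lemma~\ref{link}, the hyperbolic segments in the remaining blocks are joined by $M^{10}$-links at $p'$. Apply Lemma~\ref{chain}(b) with $s=1$ and $L=\Lambda^{(\sqrt M+1)N}$. The new arcs have length at most $M^{-B_j}=\eta_{j+1}$. The new rate is at least the sum of the remaining terms minus $(\sqrt M+2)N\log\Lambda+10M\log M$.
\end{proof}

Let $Z$ be the set of $\tau\in\T$ such that, for some $j$, the set of $\theta$ with $(\theta,\tau)$ not $j$-regular has measure greater than $M_j^{-2}$. By (\ref{wegner}) and Markov's inequality, $\Leb(Z)\le14\Lambda^{-4}$. Let
\[
\cG=\{\tau\notin Z\mid\text{(\ref{A2}) holds}\}.
\]
For $\tau\in\cG$, integrate Lemma~\ref{step} over $\theta$. From step $j$ to step $j+1$, the quantity $N_j^{-1}\int R_j\,d\theta$ decreases by at most
\[
(B_j+20)\frac{\log M_j}{N_j}+\big(4M_j^{-1/2}+M_j^{-2}\big)\log\Lambda .
\]
These losses sum to at most $3Bm^{-1}\log\Lambda$. Hence for all $j$
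\begin{equation}\label{ell}
\frac1{N_j}\int R_j(\theta,\tau)\,d\theta\ \ge\ \ell:=\frac{E(\tau)}{2m}\ \ge\ \frac{5B\log\Lambda}{m}.
\end{equation}

\begin{prop}\label{graphs}
For $\tau\in\cG$, the map $f_\tau$ has exactly two ergodic measures $\mu^-$ and $\mu^+$. They are carried by invariant graphs with exponents $\le-\ell$ and $\ge\ell$, respectively.
\end{prop}
\begin{proof}
Let $p$ be $j$-regular. By Lemma~\ref{link}, the derivative of $F_p^{N_j}$ is at most $M_j^{20}e^{-R_j(p)}$ at $x_0$ and at least $M_j^{-20}e^{R_j(p)}$ at $z_0$. Average these two orbits over $\theta$ and over the first $N_j$ iterates, and let $j\to\infty$. By (\ref{ell}) we obtain invariant measures with exponents $\le-\ell$ and $\ge\ell$. Let $\mu^\mp$ be ergodic components satisfying the same bounds.

If $p$ is $j$-regular and $R_j(p)>0$, then $F_p^{N_j}$ is an $M_j^{-20}$-funnel, again by Lemma~\ref{link}. This happens on a set of $\theta$ of measure at least $\ell/(2\log\Lambda)$. For such $\theta$, the conditional measures of any invariant measure $\mu$ satisfy $\mu_\theta(P)+\mu_{\theta+N_j\omega}(Q)\ge1$. The mass of the largest atom of $\mu_\theta$ is almost everywhere constant. As $\eps\to0$, the largest mass of an arc of length $\eps$ converges to this constant. Letting $j\to\infty$, we conclude that the constant is at least $1/2$.

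Distinct ergodic measures are mutually singular. The average of three of them would thus have no atom heavier than $1/3$, so there are only two. Applying the bound to $\frac35\mu^-+\frac25\mu^+$ shows that $\mu^-_\theta$ has an atom of mass at least $5/6$. These atoms form an invariant graph, which carries $\mu^-$ by ergodicity. The same argument applies to $\mu^+$.
\end{proof}

\begin{definition}
Let $q\ge30S$ be a denominator, $M=q\Lambda$ and $\delta\le M^{-200}$. A \emph{$(q,\delta)$-gate} at $\tau_0$ consists of $\theta_0\in\T$, an integer $n\le q/2$ and points $x_*,z_*$ with the following property. Whenever $|p-(\theta_0,\tau_0)|\le10S/q$, the map $F^n_p$ is $(\delta,11\log M)$-hyperbolic, with arcs $P_p\not\ni x_*$ and $Q_p\not\ni z_*$. We say \emph{$q$-gate} if $\delta=M^{-200}$.
\end{definition}

\begin{prop}\label{gates}
Every $\tau_0\in\cG$ has a $q$-gate for every denominator $q\ge(S\Lambda)^{400}$. For large $q$, uniformly in $\tau_0$, the gate can be chosen so that $F^n_p$ is $(\exp(-q^{1/1000}),q^{1/1000})$-hyperbolic and $\partial_\tau F_p^n(x_*)\le q$.
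\end{prop}
\begin{proof}
Let $j$ be maximal with $M_j^{-80}\ge10S/q$. Then $j\ge1$ and $M_j^{80}\le q\le M_j^{161}$. By (\ref{ell}) there is a $j$-regular parameter $(\theta,\tau_0)$ with $R_j\ge\ell N_j/2\ge B\log M_j$. Let $[k,l]$ be the corresponding segment, and put
\[
\theta_0=\theta+k\omega,\qquad n=l-k,\qquad x_*=x_k,\qquad z_*=z_l .
\]
We have $\eta_j\le M_j^{-B/2}\le(q\Lambda)^{-200}$, so this is a gate by Lemma~\ref{link}(b). The last claims follow from $\eta_j\le\exp(-M_j^{1/4}/\Lambda)$ and $R_j\ge M_j/\Lambda^2$, and from Lemma~\ref{link}(a), which gives $\partial_\tau F^n_p(x_*)\le nM_j^{10}$.
\end{proof}

\subsection{Counting plateaus}\label{plateaus}

Fix a $(q,\delta)$-gate at $\tau_0$, and put
\[
I=[\theta_0-1/q,\theta_0+1/q],\qquad J=[\tau_0-3/q,\tau_0+3/q].
\]
For $p\in I\times J$ the point $F_p^n(x_*)$ avoids $z_*+\Z$. So we can normalise the lifts such that $F^n_p(x_*)\in Q_p\subseteq(z_*,z_*+1)$ for all these $p$.

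Let $I_q=I\cap(I-q\omega)$, and let $I'$ be the closure of $I\setminus I_q$. It has length $\|q\omega\|$. For $q<k<2q$ let $I_k=I'\cap(I-k\omega)$. The intervals $I_k$, $q\le k<2q$, cover $I$. Over $I_k$, consider the level curves of
\[
\Phi_k(\theta,\tau)=F^{k+n}_{\theta,\tau}(x_*)\in z_*+\Z .
\]
Let $\cK$ be the union of those of their ranges that meet $J$. There are at most $3q$ such ranges for each $k$.

\begin{lem}\label{approx}
(a) If $\tau\in\cK\cap J$, then $\Delta(\tau)\le2\delta$.

(b) If $\tau\in\Sigma$ and $|\tau-\tau_0|\le2/q$, then $\tau$ is within $2\delta$ of $\cK$.
\end{lem}
\begin{proof}
Part (a) follows from Lemma~\ref{slip}. For (b), suppose that $[\tau^-,\tau^+]=[\tau-2\delta,\tau+2\delta]$ misses $\cK$, and put $e^\pm(\theta)=F^n_{\theta,\tau^\pm}(x_*)$. For $\theta\in I_k$, both values $\Phi_k(\theta,\tau^\pm)$ lie in the same interval $(z_*+j,z_*+j+1)$.

Start an orbit for the parameter $\tau+\delta$ at time $n$ at the point $e^+(\theta)$. At time $k$ it is at least $\delta$ below the orbit for $\tau^+$. Apply (\ref{funnel}) to the segment $[k,k+n]$ at $(\theta,\tau^+)$, and note that the last step loses another $\delta$. It follows that at time $k+n$ our orbit is at most $e^+(\theta+k\omega)+j$. In the same way, the orbit for $\tau-\delta$ started at $e^-(\theta)$ is at least $e^-(\theta+k\omega)+j$ at time $k+n$. Iterating, we get $\rho(\tau+\delta)\le\rho(\tau-\delta)$. So $\tau\notin\Sigma$.
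\end{proof}

\begin{prop}\label{count}
Let $30S\le q<q'$ be consecutive denominators. The set of $\tau\in\T$ that have a $q$-gate and satisfy $(q')^{-4}<\Delta(\tau)\le q^{-4}$ has outer measure at most $30/q$.
\end{prop}
\begin{proof}
Divide $\T$ into $q$ intervals of length $1/q$. Consider one that contains a point $\tau_0$ with a gate, and use the notation above. If $\tau$ lies in this interval and $\Delta(\tau)\le q^{-4}$, then by Lemma~\ref{approx}(b) either $\tau\in\cK$ or $\tau$ is within $2q^{-4}$ of one of at most $6q^2$ endpoints of ranges. The second case contributes measure at most $24q^{-2}$. If $\tau\in\cK$ and $q'<M^{45}$, then $\Delta(\tau)\le2M^{-200}\le(q')^{-4}$, and we are done.

So let $q'\ge M^{45}$, and let $\xi$ be the representative of $q\omega$ with $|\xi|<1/q'$. The ranges with $k>q$ have total length at most $3q^2S/q'\le q^{-2}$, and we discard them. For each range with $k=q$, choose points $\theta_1,\theta_2\in I_q$ at which the level curve takes its two extreme values. Label them so that $\theta_2-\theta_1$ has the sign of $\xi$. Discard all $\tau$ for which some $(\theta_i,\tau)$ is not $(2q,M)$-regular. By (\ref{wegner}) this costs at most $q^{-2}$. We show that $\Delta(\tau)\le(q')^{-4}$ for every remaining $\tau$ in the range. From now on $\tau$ is fixed, and we write $P_\theta,Q_\theta$ for the arcs of the gate.

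Let $U_i=\{\theta\in I_q\mid S|\theta-\theta_i|\le M^{-40}\}$. For $\theta\in U_i$, the gates at $\theta$ and $\theta+\xi$ are joined by an $M^{10}$-link, by Lemma~\ref{link}. Hence $F_{\theta,\tau}^{n,q+n}$ maps $Q_\theta$ into $Q_{\theta+\xi}+c_i$ for an integer $c_i$. By continuity of $\Phi_q$, this integer is constant on $U_i$. Since $\tau$ lies between the extreme values of a level curve, $c_1\ne c_2$. In particular $U_1$ and $U_2$ are disjoint.

Put $s=\lceil8\log q'\rceil$ and $L=\lfloor(\theta_2-\theta_1)/\xi\rfloor-1$, and note that $(2s+2)S|\xi|\le M^{-40}$. Let $\theta$ lie between $\theta_1$ and $\theta_1+\xi$. Its orbit passes through gates at $\theta+i\xi$ for $0\le i\le L$. The first $2s$ of these points lie in $U_1$ and the last $2s$ in $U_2$. By Lemma~\ref{chain}(a), each of the two groups forms a $2^{-s}$-funnel. If, for some such $\theta$, the exit arc of the first funnel is mapped to an arc that meets the entrance arc of the second, then Lemma~\ref{slip} gives $\Delta(\tau)\le2^{1-s}\le(q')^{-4}$.

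Suppose this never happens. Then $F^{Lq+n}_{\theta,\tau}$ maps the component of $\R\setminus(P_\theta+\Z)$ containing $x_*$ into $Q_{\theta+L\xi}+C$, and by continuity the integer $C$ does not depend on $\theta$. Now locate $F^{(L+1)q+n}_{\theta_1,\tau}(x_*)$ in two ways. Taking $L$ returns first and then one return in $U_2$, we find it in $Q_{\theta_1+(L+1)\xi}+C+c_2$. Taking one return in $U_1$ first and then $L$ returns, we find it in $Q_{\theta_1+(L+1)\xi}+c_1+C$. This contradicts $c_1\ne c_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}, Part A: SNA and SNR}\label{partA}

Apply Propositions~\ref{gates} and~\ref{count} to all denominators $\ge q$. The set of $\tau\in\cG$ with $0<\Delta(\tau)\le q^{-4}$ then has measure at most $120/q$. Since $14\Lambda^{-4}+120/q\le1/\Lambda$, the theorem follows from Proposition~\ref{graphs} and the next statement.

\begin{prop}\label{star}
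Almost every $\tau\in\cG\cap\Sigma$ has property $(*)$.
\end{prop}

Let $\tau\in\cG\cap\Sigma$. We claim that every non-empty compact invariant set carries both $\mu^-$ and $\mu^+$. Suppose one carries only $\mu^-$. The Birkhoff averages of $\log\partial_xF$ then converge uniformly on it, so some iterate has fibre derivative at most $1/2$ in a neighbourhood of it. An orbit in this set is therefore shadowed by an orbit of $f_{\tau'}$ for all $\tau'$ near $\tau$. This contradicts $\tau\in\Sigma$. For $\mu^+$, use the inverse map.

In particular, neither graph agrees almost everywhere with a continuous one, so they are a SNA and a SNR. Each value of $\rho$ is taken by at most two points of $\Sigma$. Hence $\rho(\tau)\notin\Q+\Q\omega$ with countably many exceptions. An invariant graph rules out a semi-conjugacy to an irrational translation. Proposition~\ref{JS} now gives transitivity and unbounded deviations.

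\subsection{Proof of Theorem~\ref{main}, Part B: Minimality}\label{partB}

Let $\omega$ be Diophantine. Choose denominators $q_1<q_2<\dots$ with $q_i^A\le q_{i+1}\le q_i^{A'}$. Here $A$ is a large constant, fixed in Step~2, and $A'$ depends on $A$ and $\omega$. Put $\delta_i=\exp(-q_i^{1/1000})$. For each $i$, divide $\T$ into intervals of length $1/q_i$. In each one that meets $\cG$, fix a $(q_i,\delta_i)$-gate as in the second part of Proposition~\ref{gates}, and use it for all $\tau$ in that interval.

We consider one large $i$ at a time. Objects of level $i$ are written $q,\delta,n,I,x_*,z_*$, and those of level $i+1$ carry a tilde. As $\tau$ varies, at most $2\tilde q$ pairs of gates occur. Let $\tau\in\cG\cap\Sigma$ and let $\cM$ be a minimal set. By Part A, it carries all invariant measures.

\medskip\noindent\emph{Step 1: For almost every $\tau$ and all large $i$, the following holds for $\theta\in I$ outside a set of measure $2\delta^{1/2}$. The set $\cM$ contains a point $(\theta+n\omega,y)$ with $|y-F^n_{\theta,\tau}(x_*)|\le\delta$.}

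For $\theta\in\T$, let $k_i(\theta)\in[q_i,2q_i)$ be the least $k\ge q_i$ such that $\theta-k\omega$ lies in the base interval of the gate of level $i$. Let $\mathcal E_i$ be the set of $\theta$ for which (\ref{slipineq}) holds at $x=0$ for the gates starting at times $-k_{i+1}$ and $-k_i$. For any segment of length $l$, the difference of the values at $\tau+2\delta$ and $\tau-2\delta$ has integral $4\delta l$ over $\tau\in\T$. Hence $\int_\cG\Leb(\mathcal E_i)\,d\tau\le16\tilde q^2\delta$. By Borel--Cantelli, $\Leb(\mathcal E_i)\le\delta_i^{1/2}$ for almost every $\tau$ and all large $i$.

Let $v_j(\theta)$ be the position at time $0$ of the orbit that starts at time $-k_j(\theta)$ at the point $x_*$ of level $j$. Suppose $j>i$ and $\theta\notin\bigcup_{i'\ge i}\mathcal E_{i'}$. By Lemma~\ref{slip} and downward induction, this orbit leaves the gate of level $i$ through its exit arc.

We have $k_j(\theta+\omega)=k_j(\theta)+1$ outside a set of measure $2/q_j$. So any weak limit $\mu$ of the distributions of $(\theta,v_j(\theta))$ is invariant, and is thus carried by $\cM$. Consider the compact set
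\[
\{(\theta+q\omega,F^{n,q}_{\theta,\tau}(y))\mid\theta\in I,\ |y-F^n_{\theta,\tau}(x_*)|\le\delta\}.
\]
Since $k_i=q$ on $I+q\omega$, its $\mu$-measure is at least $|I|-2\delta^{1/2}$. This proves the claim.

\medskip\noindent\emph{Step 2: There is $C_1=C_1(\omega)\geq1$ such that the following holds for almost every $\tau$, all large $i$ and $|\tau'-\tau|\le\delta$. If an orbit of $f_{\tau'}$ is outside the entrance arc at each visit to $I$ during some time interval, then its derivative over this interval is at most $\exp(q^{C_1})$.}

Let $M=q\Lambda$. By (\ref{wegner}) and Borel--Cantelli, we may assume that $(\theta,\tau)$ is $(2q,M)$-regular outside a set of $\theta$ of measure $M^{-3}$. Call $\theta$ tame if it is within $M^{-40}/2S$ of a regular point. Partition $\T$ into equal intervals of length about $M^{-41}/S$. Those containing a non-tame point have total measure at most $M^{-3}$. As $\omega$ is Diophantine, there is $C=C(\omega)$ such that the proportion of non-tame points in any orbit of length at least $q^C$ is at most $2M^{-3}$.

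Cut the time interval at visits to $I$ whose spacing lies in $[q,2q)$. By Lemma~\ref{link}, a piece that starts at a tame point has derivative at most $M^{-11}M^{10}\le1/2$. Every other piece, including the two end pieces, has derivative at most $\Lambda^{2q}$. So the derivative is at most $1$ over intervals longer than $q^{C+3}$. Over shorter intervals the trivial bound suffices.

We now fix $A>1000(C_1+2)$.

\medskip\noindent\emph{Step 3: $\cM=\T^2$ for almost every $\tau$.}

For $\theta\in\tilde I$ put $y_k(\theta,\tau')=F^k_{\theta,\tau'}(\tilde x_*)$. For each $k\in[\tilde n,3\tilde q]$, consider the level curves $y_{k+n}\in z_*+\Z$ over the interval $\tilde I\cap(I-k\omega)$. Counting all pairs of gates, $O(\tilde q^3)$ ranges are relevant. By Borel--Cantelli, we may assume that $\tau$ is more than $3\delta$ away from all their endpoints. Call $k$ \emph{critical} if $\tau$ lies in one of the ranges belonging to $k$.

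If $y_k(\theta,\tau')$ lies in the entrance arc, then $y_{k+n}(\theta,\tau'+\delta)\ge y_{k+n}(\theta,\tau'-\delta)+1$. So at non-critical times $k$ the entrance arc is avoided, for all $\theta\in\tilde I\cap(I-k\omega)$ and $|\tau'-\tau|\le\delta$.

There is a critical time. Indeed, by Lemma~\ref{approx}(b), for some $\theta\in\tilde I$, $|\tau'-\tau|\le2\tilde\delta$ and $\tilde q\le k<2\tilde q$, the orbit passes a gate of level $i+1$ during $[k,k+\tilde n]$ and leaves it at $\tilde z_*$. Its derivative over this segment is at least $\exp(\tilde q^{1/1000})$. Without a critical time, this contradicts Step~2.

Let $k$ be the first critical time. By Step~2 and $\partial_\tau y_{\tilde n}\le\tilde q$, we have
\[
\partial_\tau y_{k+n}(\theta,\tau')\le D:=\exp(q^{C_1+1})\qquad\text{for }\theta\in\tilde I,\ |\tau'-\tau|\le\delta .
\]
By (\ref{sandwich}), the curve $\gamma(\theta)=y_{k+n}(\theta,\tau)$ is $SD$-Lipschitz. Some level curve lies below $\tau-\delta$ at a point $\theta_1$ and above $\tau+\delta$ at a point $\theta_2$. By (\ref{funnel}), and since $F^n_{\theta,\tau}(x_*)$ is $Sq$-Lipschitz on $I$,
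\[
\gamma(\theta_1)-\gamma(\theta_2)\ge1-2\delta-2Sq/\tilde q .
\]
Now apply Step~1 at level $i+1$. For $\theta\in\tilde I$ outside a set of measure $2\tilde\delta^{1/2}$, an orbit in $\cM$ lies between $y_{\tilde n}(\theta,\tau-\tilde\delta)$ and $y_{\tilde n}(\theta,\tau+\tilde\delta)$ at time $\tilde n$. At time $k+n$ it is then within $D\tilde\delta$ of $\gamma(\theta)$.

Since $D\tilde\delta^{1/2}\to0$, the whole curve $\{(\theta+(k+n)\omega,\gamma(\theta))\mid\theta\in\tilde I\}$ is within $o(1)$ of $\cM$ as $i\to\infty$. It makes almost a full turn over an interval of length at most $2/\tilde q$. By compactness, $\cM$ contains a whole fibre, so $\cM=\T^2$. This completes the proofs of Proposition~\ref{star} and Theorem~\ref{main}.\qed

\subsection{Proof of Theorem~\ref{strong}}

Take $\Lambda=\lceil\alpha^A\rceil$, fix a small $\eps>0$, and write $c_k=\tau+g(\theta+k\omega)$. If $c_0,\dots,c_{m-1}$ are at distance at least $\eps$ from $1/2$, then for large $\alpha$ the identity is a $1$-link between successive maps. By Lemma~\ref{chain}(b), $F_p^m$ is then $(\alpha^{-s/A},((m-s)/A-As)\log\alpha)$-hyperbolic. Choose $s$ and $m$, depending only on $A$, so that it is $(\Lambda^{-10^7},10^7\log\Lambda)$-hyperbolic.

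For $\tau$ outside a set of measure $8m\eps$, at least half of all $\theta$ have $c_0,\dots,c_{m-1}$ at distance at least $2\eps$ from $1/2$. Such $\tau$ satisfy (\ref{A2}). Fix a denominator $q_0\ge30Sm/\eps$. These $\tau$ also have a $q$-gate of length $m$ for every denominator $q\in[q_0,(S\Lambda)^{400}]$, with $x_*=1/2$ and $z_*=c_{m-1}$. For larger $q$ and $\tau\notin Z$, Proposition~\ref{gates} provides gates.

If $\tau\in\frac12-g(\T)$, choose $\theta$ with $c_0=1/2$. Lemma~\ref{slip}, applied to $[0,1]$ and $[1,2]$, gives $\Delta(\tau)\le2\alpha^{-1/A}\le q_0^{-4}$. By Propositions~\ref{count} and~\ref{star}, the exceptional set has measure at most $8m\eps+14\Lambda^{-4}+120/q_0$. This can be made arbitrarily small.\qed

\section{Proofs for the Arnold circle map}\label{Arnold}

Let $h(x)=x+a\sin(2\pi x)$. The fibre maps along an orbit are $h+c_k$, with \emph{offsets} $c_k=\tau+bg(\theta+k\omega)$. Condition (\ref{A1}) holds with $S=\max\{1,|b|\max|g'|\}$ and any sufficiently large $\Lambda$. In this section, $c$ and $C$ with or without indices also denote positive constants.

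\subsection{Proof of Theorem~\ref{slow}}

We absorb $b$ into $g$. After simple changes of coordinates we may assume $\omega>0$ and $\max g=g(0)=0$. Then $g'>0$ on an interval to the left of $0$, and $g'<0$ on an interval to the right.

For $|u|<a$, the map $h+u$ has one attracting and one repelling fixed point. A high iterate is hyperbolic, with arcs around these points, and this persists under small perturbations. Lemma~\ref{chain}(b) gives the following.
\begin{quote}
(R) For some $\gamma>0$ and all large multiples $m$ of a fixed integer, any composition of $m$ maps with offsets sufficiently close to $u$ is $(e^{-\gamma m},\gamma m)$-hyperbolic. Its arcs lie near the repelling and the attracting fixed point.
\end{quote}

There are $u_*>a$ arbitrarily close to $a$ such that $h+u_*$ has periodic points, all of them hyperbolic. Indeed, for a small positive rational $j/n$, the equation $(h+u)^n(x)=x+j$ defines a smooth function $u(x)$. It is not constant, since $h$ is not injective on $\mathbb C$. By Sard's theorem we can take for $u_*$ a regular value in its image.

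We choose $u_*$ so close to $a$ that there are $\theta_-<0<\theta_+$, inside the two intervals of monotonicity of $g$, with $|u_*+g(\theta_\pm)|<a$. Let $\mathcal A$ and $\mathcal R$ be small adapted neighbourhoods of the attracting and repelling periodic points of $h+u_*$. Each is a finite union of arcs. For some $\beta\in(0,u_*-a)$, every sequence of maps with offsets within $\beta$ of $u_*$ has these properties:
\begin{itemize}
\item $\mathcal A$ is forward invariant, and orbits in it contract exponentially.
\item $\mathcal R$ is backward invariant, and orbits in it expand exponentially.
\item Points outside $\mathcal R$ enter $\mathcal A$ in bounded time.
\end{itemize}
Fix $\theta_1>0$ much smaller than $|\theta_\pm|$, and a short interval $J$ around $u_*$, such that $|\tau+g(\theta)-u_*|<\beta$ for $\tau\in J$ and $|\theta|\le2\theta_1$. None of the constants below depends on $\omega$.

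Let $I=[\theta_-,\theta_-+\omega]$. Choose $k_1<k_2<k_3$ such that the points $\theta_-+k_i\omega$ are within $\omega$ of $-\theta_1$, $\theta_1$ and $\theta_+$, respectively. Let $x_*$ be the attracting fixed point of $h+u_*+g(\theta_-)$, and $z_*$ the repelling fixed point of $h+u_*+g(\theta_+)$. By (R), the first and the last $C\log(1/\omega)$ steps of $[0,k_3]$ form $\omega^5$-funnels. By Lemma~\ref{slip}, every $\tau\in J$ that lies in a range of the level curves $F^{k_3}_{\theta,\tau}(x_*)\in z_*+\Z$, $\theta\in I$, satisfies $\Delta(\tau)\le2\omega^5$. We show that these ranges cover a fixed proportion of $J$. Put
\[
X(\theta,\tau)=F^{0,k_1}_{\theta,\tau}(x_*),\qquad Y(\theta,\tau)=(F^{k_2,k_3}_{\theta,\tau})^{-1}(z_*).
\]
For some $s>0$ we have $g'\ge s$ during $[0,k_1]$ and $g'\le-s$ during $[k_2,k_3]$. So $X$ and $Y$ increase with $\theta$, and
\begin{equation}\label{cone}
X(\theta-t,\tau)\le X(\theta,\tau+\sigma)\le X(\theta+t,\tau)\qquad\text{if }|\sigma|\le st,\ t=O(\omega).
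\end{equation}
The same holds for $Y$.

\medskip\noindent\emph{Ranges are long.} Fix $\tau_0$ in the middle half of $J$. Replacing $\theta$ by $\theta+\omega$ only removes the first map of a segment and appends a new one. So $X$ and $Y$ increase by a bounded amount over $I$. If $X\in\mathcal R$, then the orbit was in $\mathcal R$ during the preceding $c/\omega$ steps, so $\partial_\theta X\ge e^{c/\omega}$ for a smaller $c$. Likewise, $Y\in\mathcal A$ implies $\partial_\theta Y\ge e^{c/\omega}$.

Hence the set of $\theta\in I$ with $X(\theta,\tau_0)\in\mathcal R$ or $Y(\theta,\tau_0)\in\mathcal A$ consists of a bounded number of exponentially short intervals. Its complement in $I$ contains an interval $[\theta_*-c_1\omega,\theta_*+c_1\omega]$. By (\ref{cone}), for $|\tau-\tau_0|\le sc_1\omega$ we have $X(\theta_*,\tau)\notin\mathcal R$ and $Y(\theta_*,\tau)\notin\mathcal A$. Then $F^{k_1,k_2}_{\theta_*,\tau}(X)$ lies in $\mathcal A$ and differs from $Y$ modulo $1$. So no level curve passes through such a point $(\theta_*,\tau)$. It follows that a range containing $\tau_0$ contains an interval of length $sc_1\omega$ with endpoint $\tau_0$.

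\medskip\noindent\emph{Ranges are dense.} Fix an integer $l$ with $l(u_*-\beta-a)\ge2$. Each of the $l$ steps after time $k_1$ moves points to the right by at least $u_*-\beta-a$. On the other hand, $F^l_{\theta,\tau}(x_*)\le x_*+1$. Therefore
\[
X(\theta,\tau)+2\le F^{k_1+l}_{\theta,\tau}(x_*)\le X(\theta+l\omega,\tau)+1\le X(\theta,\tau+Sl\omega)+1 .
\]
So every subinterval of $J$ of length $Sl\omega$ meets a range.

\medskip
Altogether, $\Delta(\tau)\le2\omega^5$ on a subset of $J$ of measure at least some $c_2>0$. The integer $q=\lfloor1/\omega\rfloor$ is a denominator, and $2\omega^5\le q^{-4}$. Finally, take $\Lambda=m$ large. For small $\omega$, (R) applies to all $\theta$ in a fixed interval around $\theta_-$, so that $E(\tau)\ge cm$ on $J$. We fix $m$ with $cm\ge10^6\log m$ and $1/m<c_2/2$. For small $\omega$ we have $q\ge(S\Lambda)^{400}$, and Theorem~\ref{main} completes the proof.\qed

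\subsection{Proof of Theorem~\ref{large}}

For large $b$, the offsets behave on short time scales like independent uniform random variables. We first treat this random model. The martingale argument below is classical for random circle maps, see \cite{An}. Put
\[
\eta=e^{-\sqrt m},\qquad\kappa=\eta^{3/2}.
\]

\begin{lem}\label{random}
There is $\gamma>0$ such that the following holds for large $m$. Let $c_0,\dots,c_{m-1}$ be independent and uniform on $\T$. With probability at least $1-\eta^{1/5}$ there are arcs $P,Q$ such that every composition with offsets within $2\kappa$ of $(c_k)$ is $(\eta,\gamma m)$-hyperbolic with these arcs.
\end{lem}
\begin{proof}
Let $x$ be uniform and $0<t<1$. The length $t'=h(x+t)-h(x)$ has mean $t$ and is not constant. Put $V(t)=\sqrt{t(1-t)}$. By strict concavity, $\mathbb EV(t')<V(t)$. As $t\to0$ or $t\to1$, the ratio of the two sides tends to $\int\sqrt{h'}<1$. So there is $\lambda<1$ with $\mathbb EV(t')\le\lambda V(t)$ for all $t$, and with $\int\sqrt{h'}\le\lambda$.

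Divide $\T$ into $\lceil1/\eta\rceil$ equal arcs, and let $m_0=\lceil m^{3/4}\rceil$. By Markov's inequality, the following three statements hold outside an event of probability $O(m^2\eta^{1/4})$.

(i) At all times $k\in[m_0,m]$, the image of each arc has length $t$ with $V(t)\le\eta^2$. Indeed, $\mathbb EV(t)\le C\lambda^k$.

(ii) Along the orbit of each endpoint, the derivative over $[m_0,m]$ is at most $\lambda^m$. Indeed, its square root has mean at most $\lambda^{m-m_0}$.

(iii) For each endpoint, the two orbits with offsets $c_k+2\kappa$ and $c_k-2\kappa$ stay within $\eta^{1/4}$ of each other. Indeed, their distance at time $k$ has mean $4k\kappa$.

By (i), there is one arc $P$ whose complement has images of length at most $2\eta^4$ at all times in $[m_0,m]$. By (iii), all perturbed orbits that start outside $P$ stay within $3\eta^{1/4}$ of the orbit of an endpoint during this time. By (ii) and bounded distortion, their derivative over $[0,m]$ is at most $C^{m_0}\lambda^m\le e^{-\gamma m}$. The same argument for $h^{-1}$ gives $Q$.
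\end{proof}

Divide $\T$ into $\lceil\eta^{-2}\rceil$ equal intervals, called \emph{letters}. A \emph{word} of $m$ letters describes a cube in $\T^m$. Call it \emph{good} if there are arcs $P,Q$ such that all offsets within $\kappa$ of the cube give an $(\eta,\gamma m)$-hyperbolic map with these arcs. Changing the last letter only rotates the map, and we choose the arcs so that it only rotates $Q$. For independent uniform letters we obtain two estimates.
\begin{itemize}
\item[(W1)] With probability at least $1-3\eta^{1/5}$, two successive words are good and the exit arc of the first misses the entrance arc of the second.
\item[(W2)] The probability that a word is good and has a prescribed one of its two arcs within $10^{-3}$ of a given point is at most $1/100$.
\end{itemize}
The first follows from Lemma~\ref{random} and the rotation of $Q$. For the second, note that in this event the $2\cdot10^{-3}$-neighbourhood of the point has an image, or a preimage, of length at least $1-\eta$. The mean of that length is at most $8\cdot10^{-3}$.

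\medskip\noindent\emph{Step 1: Equidistribution.} From now on let $b$ be large, and put
\[
m=\lfloor(\log\log b)^4\rfloor,\qquad N=\lceil e^{m^4}\rceil=b^{o(1)}.
\]
Let $d$ be the degree of $g$. Call a set $\mathcal I$ of at most $5m$ integers \emph{admissible} if $|\sum_{k\in\mathcal I}n_k\zeta^{dk}|\ge b^{-1/2}$ for all non-zero integer vectors with $|n_k|\le e^{m^2}$.

For such a vector, the trigonometric polynomial $b\sum n_kg(\theta+k\omega)$ has leading coefficient of modulus at least $cb^{1/2}$. By van der Corput's lemma \cite[Chapter VIII]{St}, the corresponding exponential integral over a fixed interval is $O(b^{-c})$. Let $\theta$ be uniform in a fixed interval. By the Erd\H os--Tur\'an--Koksma inequality, the distribution of $(c_k)_{k\in\mathcal I}$ has discrepancy at most $C^m(e^{-m^2}+e^{6m^3}b^{-c})$. This is much smaller than the volume of a cube of letters, which is at least $\exp(-11m^{3/2})$. Hence, for every $\tau$,
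\begin{equation}\label{equi}
\begin{array}{l}\text{each pattern of letters on an admissible set has a probability}\\ \text{within a factor $2$ of the uniform one.}\end{array}
\end{equation}

If $\mathcal I$ has diameter at most $m^7$, then by (\ref{T}) all the sums above have modulus at least $b^{-1/8}$. So $\mathcal I$ is admissible. Call an integer $n$ \emph{exceptional} if $[n,n+2m)$ is disjoint from $[-m,m]$ and their union is not admissible. No $n$ with $|n|\le m^6$ is exceptional.

For exceptional $n$ we have $|A_1+\zeta^{dn}A_2|<b^{-1/2}$, where $A_1$ and $A_2$ are sums over $[-m,m]$ and $[0,2m)$. By the previous paragraph, $|A_2|\ge b^{-1/8}$. If the same coefficients served two values $n\ne n'$ in $[-N,N]$, then $|\zeta^{d(n-n')}-1|\le2b^{-3/8}$. This contradicts the Diophantine condition. So $[-N,N]$ contains at most $e^{6m^3}$ exceptional integers.

\medskip\noindent\emph{Step 2: Condition (\ref{A2}).} Take $\Lambda=\lfloor\eta^{-1/80}\rfloor$, so that $m\le\Lambda$, $\eta\le\Lambda^{-80}$ and $\Lambda^{-160}\le\kappa$. By (\ref{equi}), for every $\tau$ the word on $[0,m)$ is good for at least half of all $\theta$. Hence $E(\tau)\ge\gamma m/2\ge10^6\log\Lambda$. Let $q$ be the first denominator $\ge(S\Lambda)^{400}$. As $\omega$ is Diophantine, $q\le b^C$. Since $\Lambda\to\infty$, it remains to verify (\ref{A3}) outside a set of measure $o(1)$.

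\medskip\noindent\emph{Step 3: Choice of a base point.} The map $h$ has the attracting fixed point $1/2$ with multiplier $\lambda_-=1-2\pi a$, and the repelling fixed point $0$ with multiplier $\lambda_+=1+2\pi a$. Put $w_k=\lambda_-^{|k|}$ for $k\le0$ and $w_k=\lambda_+^{-k}$ for $k\ge1$. For $|z|=1$,
\[
\sum_kw_kz^k=\frac1{1-\lambda_-/z}+\frac1{1-z/\lambda_+}-1
\]
has positive real part. So $W(\theta)=\sum_kw_kg'(\theta+k\omega)$ is not identically zero. Fix an interval $I_0$ on which $|W|\ge c>0$.

On each side of the index set $[-m,m]$ we place two chains of successive words. The \emph{inner} chain is adjacent to $[-m,m]$ and has $2m^4$ words. The \emph{outer} chain has $2\lceil\log b\rceil$ words, and lies in $m^6\le|n|\le N/2$ on a stretch without exceptional integers. Such a stretch exists by Step~1.

Fix $\tau_0$ and let $\theta$ be uniform in $I_0$. Condition on the event that the letter of $c_0$ contains $1/2$ and the letters of $c_k$, $0<|k|\le m$, contain $0$. By (\ref{equi}), the conditional probabilities of the bad events in (W1) and (W2) are at most four times the uniform ones. We have $(m^4+\log b)\eta^{1/5}\to0$. So there is $\theta_0\in I_0$ in the conditioning event with these properties:
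\begin{itemize}
\item In each of the four chains, all words are good and each exit arc misses the next entrance arc.
\item The exit arc of the left inner chain is at distance at least $10^{-3}$ from $0$.
\item The entrance arc of the right inner chain is at distance at least $10^{-3}$ from $1/2$.
\end{itemize}
By Lemma~\ref{chain}(a), for all $p$ with $|p-(\theta_0,\tau_0)|\le\kappa$, the inner chains are $\delta_0$-funnels and the outer chains are $\delta_1$-funnels, where
\[
\delta_0=e^{-\gamma m^5},\qquad\delta_1=b^{-\gamma m}.
\]
Their arcs lie in fixed arcs of length at most $\eta$.

\medskip\noindent\emph{Step 4: Condition (\ref{A3}).} Write $\theta=\theta_0+t/b$ and $\tau=\tau_0+\sigma$, with $|t|\le\kappa/(2\max|g'|)$ and $|\sigma|\le\kappa/2$. For $|k|\le m$, the offset $c_k$ differs from its model value, $0$ or $1/2$, by
\[
e_k=\sigma+tg'(\theta_0+k\omega)+O(\eta^2).
\]
Fix a point outside the first entrance arc of the left inner chain, and let $X$ be the position of its orbit at time $1$. Fix a point outside the last exit arc of the right inner chain, and let $Y$ be the position of its backward orbit at time $1$.

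During $[-m,0]$ the first orbit approaches $1/2$ exponentially fast, up to $O(\kappa)$, and then $c_0$ moves it close to $0$. The second orbit approaches $0$ in the same way as time runs back from $m+1$ to $1$. Linearising at the two fixed points gives, modulo $1$,
\[
X-Y=\sum_{|k|\le m}w_ke_k+O(\kappa^2+e^{-cm})=\sigma\sum_kw_k+tW(\theta_0)+o(\kappa).
\]
By the intermediate value theorem, there is $c_1>0$ such that for every $\tau$ in $J=[\tau_0-c_1\kappa,\tau_0+c_1\kappa]$ some $t$ in the allowed range gives $X=Y$ modulo $1$. Then (\ref{slipineq}) holds for the two inner chains, with $\delta=\delta_0$.

Now consider the segment from the start of the left outer chain to the end of the right one. Take $x_*$ outside its first entrance arc and $z_*$ outside its last exit arc. Let $\cK$ be the union of the ranges of its level curves over our interval of $\theta$. By monotonicity, (\ref{slipineq}) extends to this longer segment. So $\cK$ comes within $2\delta_0$ of every point of $J$. But only $O(N)$ ranges meet $J$, and therefore
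\[
\Leb(J\setminus\cK)=O(N\delta_0)=o(|J|).
\]
For $\tau\in\cK\cap J$, Lemma~\ref{slip} applied to the outer chains gives $\Delta(\tau)\le2\delta_1\le q^{-4}$.

All estimates are uniform in $\tau_0$. Covering $\T$ by such intervals $J$, we obtain (\ref{A3}) outside a set of measure $o(1)$. Theorem~\ref{main} completes the proof.\qed

\begin{thebibliography}{99}\small
\bibitem{An} V.~A. Antonov, Modeling of processes of cyclic evolution type. Synchronization by a random signal, \emph{Vestnik Leningrad. Univ. Mat. Mekh. Astronom.} (1984), no.~2, 67--76.
\bibitem{AB} A. Avila and J. Bochi, A formula with some applications to the theory of Lyapunov exponents, \emph{Israel J. Math.} 131 (2002), 125--137.
\bibitem{B} K. Bjerkl\"ov, Positive Lyapunov exponent and minimality for a class of one-dimensional quasi-periodic Schr\"odinger equations, \emph{Ergodic Theory Dynam. Systems} 25 (2005), 1015--1045.
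\bibitem{DO} A. Delshams and R. Ortega, A method of reduction for invariant curves of quasiperiodically forced maps, arXiv:2603.26912.
\bibitem{DGO} M. Ding, C. Grebogi and E. Ott, Evolution of attractors in quasiperiodically forced systems: from quasiperiodic to strange nonchaotic to chaotic, \emph{Phys. Rev. A} 39 (1989), 2593--2598.
\bibitem{GS} M. Goldstein and W. Schlag, H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions, \emph{Ann. of Math.} 154 (2001), 155--203.
\bibitem{GOPY} C. Grebogi, E. Ott, S. Pelikan and J.~A. Yorke, Strange attractors that are not chaotic, \emph{Physica D} 13 (1984), 261--268.
\bibitem{H} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, \emph{Comment. Math. Helv.} 58 (1983), 453--502.
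\bibitem{J1} T. J\"ager, Strange non-chaotic attractors in quasiperiodically forced circle maps, \emph{Comm. Math. Phys.} 289 (2009), 253--289; arXiv:0709.0269.
\bibitem{J2} T. J\"ager, Strange non-chaotic attractors in quasi-periodically forced circle maps: Diophantine forcing, \emph{Ergodic Theory Dynam. Systems} 33 (2013), 1477--1501; arXiv:1102.4443.
\bibitem{JS} T. J\"ager and J. Stark, Towards a classification for quasiperiodically forced circle homeomorphisms, \emph{J. London Math. Soc.} 73 (2006), 727--744.
\bibitem{JK} S. Jitomirskaya and I. Krasovsky, Continuity of the measure of the spectrum for discrete quasiperiodic operators, \emph{Math. Res. Lett.} 9 (2002), 413--421.
\bibitem{K} H. Kr\"uger, Multiscale analysis for ergodic Schr\"odinger operators and positivity of Lyapunov exponents, arXiv:0905.1791.
\bibitem{R} K. Rajasekar, Synchronisation under quasi-periodic forcing of circle diffeomorphisms with two attracting and two repelling fixed points, arXiv:2611.30217.
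\bibitem{SS} M. Shamis and T. Spencer, Bounds on the Lyapunov exponent via crude estimates on the density of states, arXiv:1407.6433.
\bibitem{St} E.~M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{W} M. Waldschmidt, Transcendence measures for exponentials and logarithms, \emph{J. Austral. Math. Soc. Ser. A} 25 (1978), 445--465.
\bibitem{Y} L.-S. Young, Lyapunov exponents for some quasi-periodic cocycles, \emph{Ergodic Theory Dynam. Systems} 17 (1997), 483--504.
\end{thebibliography}

\end{document}
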